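\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Mi}{M_\infty}
\newcommand{\Mii}{M_\infty^\infty}
\newcommand{\rest}{\mathord{\restriction}}
\newcommand{\OR}{\mathrm{OR}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\HOD}{\mathrm{HOD}}
\newcommand{\Th}{\mathrm{Th}'}
\newcommand{\Col}{\mathrm{Col}(\omega,{<}\kappa)}
\DeclareMathOperator{\crit}{crit}
\DeclareMathOperator{\lh}{lh}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\Ult}{Ult}
\renewcommand{\proofname}{\normalfont\scshape Proof}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
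\newtheorem{lem}[theorem]{Lemma}
\newtheorem{claim}{Claim}
\theoremstyle{remark}
\newtheorem{dfn}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\title{HOD for Admissible Structures\\ via an Ordinal Definable Ultraproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $n\geq1$, let $x$ be a real computing the mouse $M^{n\text{-ad}}$, and let $L_\alpha[x]$ be the first level of $L[x]$ that satisfies $\Sigma_n$-KP and has an inaccessible cardinal $\kappa$ together with its successor. Kruschewski and Schlutzenberg proved that, after the Levy collapse of $\kappa$, the $\Sigma_n$-version of HOD is an iterate $\Mi$ of $M^{n\text{-ad}}$ extended by part of its strategy, has a Woodin cardinal, and is a ground. We give a simpler proof. We represent $\Mi$ as an ultraproduct formed with ordinal definable functions, and use the minimality of the mouse to see that the ultraproduct misses nothing. The proof needs no generating sequence of fixed points, no $s$-iterability, and no iteration of strategy mice.
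\end{abstract}

\tableofcontents

\section{Introduction}

The class HOD has no fine structure in general. In models with enough determinacy, however, it can often be identified with a mouse to which part of its own iteration strategy has been added. The prototype of such a HOD analysis is Woodin's computation of $\HOD^{L[x,G]}$, where $x$ lies above $M_1^\sharp$ and $G$ collapses the least inaccessible of $L[x]$ to $\omega_1$; see \cite{SW}.

Kruschewski and Schlutzenberg \cite{KS} obtained the corresponding result when $L[x]$ is cut off at a level that satisfies only $\Sigma_n$-KP. Our purpose is to give a simpler proof of their theorem. We first recall the definitions needed to state it. Fix $n\geq1$.

\begin{dfn}
The theory $\Sigma_n$-KP consists of Extensionality, Foundation, Pairing, Union, Infinity, $\Delta_n$-Separation and $\Sigma_n$-Collection. Its transitive models are called \emph{$\Sigma_n$-admissible}. \emph{Admissible} means $\Sigma_1$-admissible.
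\end{dfn}

\begin{dfn}
Let $\Th$ be $\Sigma_n$-KP together with the statement that there are a Woodin cardinal and an inaccessible above it whose cardinal successor exists. A passive premouse $N$ is \emph{minimal} if it satisfies $\Th$ and none of its earlier levels does. We write $\delta^N<\kappa^N<\theta^N$ for these three cardinals, which are unique (Lemma \ref{shape}), and put $N^-=N|\delta^N$.

Let $M=M^{n\text{-ad}}$ be the least $(n+1)$-sound minimal premouse that is $(n,\omega_1,\omega_1+1)^*$-iterable, and let $\Sigma$ be a strategy witnessing this.
\end{dfn}

Fix a real $x$ with $M\leq_T x$. Let $\alpha$ be least such that $L_\alpha[x]$ is $\Sigma_n$-admissible and has an inaccessible $\kappa$ whose successor $\theta=\kappa^+$ exists. The ordinal $\alpha$ is countable. Put $W=L_\alpha[x]$ and let $G$ be $\Col$-generic over $W$. From now on $\R$ and $\HC$ denote the reals and the hereditarily countable sets of $W[G]=L_\alpha[x,G]$.

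\begin{dfn}
A set $y\in W[G]$ is \emph{$\Sigma_n$-OD} if membership in $y$ is $\Sigma_n$-definable over $(W[G],\in)$ from ordinals and the single parameter $\R$. The class $\Sigma_n\text{-}\HOD_{\{\R\}}$ consists of those $y$ for which all elements of the transitive closure of $\{y\}$ are $\Sigma_n$-OD.
\end{dfn}

\begin{theorem}[Kruschewski--Schlutzenberg]\label{main}
There is a countable $\Sigma$-iterate $\Mi$ of $M$, with $\OR^{\Mi}=\alpha$ and $\delta^{\Mi}=\theta$, for which the following holds. Let $\Sigma_0$ be the restriction of the tail strategy of $\Mi$ to finite non-dropping stacks whose normal trees, without their final branches, lie in $\Mi|\kappa^{\Mi}$. Then
\begin{enumerate}
\item $\Sigma_n\text{-}\HOD_{\{\R\}}=\Mi[\Sigma_0]$,
\item $\Sigma_n\text{-}\HOD_{\{\R\}}\models\Sigma_n\text{-}\mathrm{KP}+{}$``$\theta$ is Woodin'', and
\item $\Sigma_n\text{-}\HOD_{\{\R\}}$ is a forcing ground of $L_\alpha[x]$ and of $L_\alpha[x,G]$.
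\end{enumerate}
\end{theorem}

Here trees on a minimal premouse $N$ are identified with trees on $N^-$, and $\Mi[\Sigma_0]$ is the model of height $\alpha$ constructed from $\Mi^-$ and $\Sigma_0$.

\begin{rem}
As in \cite{KS}, the theorem concerns reals above $M$, so the existence of $M$ is part of its hypothesis. An iterable $M_1^\sharp$ has $M$ as an initial segment. A Woodin cardinal alone, which is the assumption named in the abstract of \cite{KS}, does not quite suffice, because $M|\kappa^M$ is a set model of ZFC with a Woodin cardinal.
\end{rem}

In \cite{KS}, following Woodin, the direct limit $\Mi$ is approximated inside the model by hulls of $s$-iterable premice. The main difficulty is to show that this approximation is onto. For that purpose a generating sequence $S_\infty$ of fixed points is extracted from the leftmost branch of a transfinitely pruned tree, using a fine structural study of admissible premice and a truncation lemma. The authors raise the possibility that $S_\infty$ can be avoided. We avoid it, along with $s$-iterability, by means of three observations.

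First, the iterates $P$ in our system are grounds of $W[G]$. So an ordinal definable function with $f(P)\in P$ is eventually respected by the iteration maps, and determines a point of $\Mi$. These points form a $\Sigma_1$-elementary substructure $X$, the ordinal definable ultraproduct of the iterates.

Second, the restriction of an iteration map to an ordinal can be read off from the tree and the image of that ordinal, without the last branch (Lemma \ref{node}). This makes $X$ transitive below the Woodin cardinal. The collapse of $X$, cut off at $\alpha$, is then an initial segment of $\Mi$. It is also an inner model of $W[G]$, so it satisfies $\Sigma_n$-KP automatically. Minimality now gives $X=\Mi$ (Theorem \ref{ultra}).

Third, Lemma \ref{node} and the pigeonhole principle produce the extenders that witness Woodinness in HOD (Section \ref{sec:woodin}). This replaces the iteration of a strategy mouse in \cite{KS}. For the ground we need only Vop\v{e}nka's argument.

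Much of the framework comes from earlier work. The direct limit, short trees, the map $\xi\mapsto\xi^*$ and its use in computing ordinal definable sets, and the chain condition argument in Lemma \ref{delta} are Woodin's \cite{SW}. We take from \cite{V1,Snote,Smantle} the ideas of computing the limit uniformly in grounds and of studying Woodinness through the normal tree leading to $\Mi$. Lemma \ref{node} is the elementary part of the Martin--Steel zipper argument \cite{MaSt}. Lemma \ref{minimal} adapts the familiar hull argument for $M_1$, which also appears in \cite{KS}, and our reflection below $\theta$ plays the part of \cite[Lemma 4.41]{V2}. The preservation of admissibility under iteration and forcing is stated in \cite{KS}, building on \cite{KS0}; we include short proofs. No result of \cite{KS} is assumed. Apart from textbook forcing, admissibility and fine structure, the results we quote are listed in Section \ref{sec:facts}.

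\section{$\Sigma_n$-admissible sets}

We write $L_\gamma(B)$ for the level of ordinal height $\gamma$ in Jensen's hierarchy over the transitive closure of $\{B\}$. If $B$ is a passive premouse, this continues $B$ with no further extenders.

We use the elementary theory of admissible sets \cite{Bar} and its routine extension to $\Sigma_n$. In particular, a rudimentarily closed transitive set containing $\omega$ is $\Sigma_n$-admissible once it satisfies $\Sigma_n$-Collection. If $L_\gamma(B)$ is $\Sigma_n$-admissible, then cofinally many of its levels are $\Sigma_{n-1}$-elementary in it. If $A$ is $\Sigma_n$-admissible and $B\in A$, then the \emph{inner model} $L_{\OR^A}(B)$ is $\Sigma_n$-admissible: it is $\Sigma_1$-definable in $A$, and one can collect the levels at which witnesses appear.

A map $\pi\colon A\to A'$ is \emph{cofinal} if each element of $A'$ belongs to some $\pi(a)$. The first part of the next lemma is a local form of Gaifman's theorem \cite{Gai}.

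\begin{lem}\label{cofinal}
Let $A,A'$ be transitive and rudimentarily closed, and let $\pi\colon A\to A'$.
\begin{enumerate}
\item If $A$ is $\Sigma_n$-admissible and $\pi$ is cofinal and $\Sigma_0$-elementary, then $\pi$ is $\Sigma_{n+1}$-elementary.
\item If $A'$ is $\Sigma_n$-admissible and $\pi$ is $\Sigma_{n+1}$-elementary, then $A$ is $\Sigma_n$-admissible.
\item A wellfounded direct limit of $\Sigma_n$-admissible sets under cofinal $\Sigma_0$-elementary maps is $\Sigma_n$-admissible.
\end{enumerate}
\end{lem}

\begin{proof}
By $\Pi_{n-1}$-Separation, $\Sigma_n$-admissibility is equivalent to the scheme
\begin{equation}\label{coll}
\forall u\in a\,\exists v\,\varphi(u,v)\ \to\ \exists r\,\bigl(\dom(r)=a\wedge\forall(u,v)\in r\ \varphi(u,v)\bigr)
\end{equation}
for $\varphi\in\Pi_{n-1}$. The premise is $\Pi_{n+1}$ and the conclusion is $\Sigma_n$. This gives (2). It also reduces (3) to (1), since the parameters of any instance come from some model of the system.

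For (1), cofinality gives $\Sigma_1$-elementarity. Suppose $\pi$ is $\Sigma_m$-elementary, where $1\leq m\leq n$. Then $\Pi_{m+1}$ statements pass from $A'$ to $A$. Conversely, let $A\models\forall u\exists v\,\varphi$ with $\varphi\in\Pi_{m-1}$. For $a\in A$ take $r$ as in \eqref{coll}. The stated property of $r$ is $\Pi_{m-1}$, so it holds of $\pi(r)$ and $\pi(a)$. By cofinality $A'\models\forall u\exists v\,\varphi$.
\end{proof}

\begin{lem}\label{sep}
Let $A=L_\gamma(B)$ be $\Sigma_n$-admissible, where $B$ is a set of ordinals or a premouse. Suppose that $\lambda^+$ exists in $A$.
\begin{enumerate}
\item Every subset of $\lambda$ that is $\Sigma_n$-definable over $A$ with parameters is in $A$.
\item If $g$ is $A$-generic for a poset in $A$ of size at most $\lambda$, then $A[g]$ is $\Sigma_n$-admissible.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $Z=\{\xi<\lambda:\exists v\,\varphi(\xi,v)\}\notin A$, with $\varphi\in\Pi_{n-1}$. For $i<\lambda^+$ let $(\xi_i,v_i)$ be the $A$-least pair such that $\xi_i\in\lambda\setminus\{\xi_j:j<i\}$ and $\varphi(\xi_i,v_i)$. This is a $\Sigma_n$-recursion, and it never halts because $\{\xi_j:j<i\}\in A$. So $A$ contains an injection of $\lambda^+$ into $\lambda$, which is absurd.

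(2) Forcing for $\Sigma_0$ formulas is $\Delta_1$ over $A$, and $A[g]=L_\gamma(B,g)$; see \cite{Mat}. Say that $p$ forces $\exists v\,\psi$ if it forces $\psi(\tau)$ for some name $\tau$, and that $p$ forces $\forall v\,\psi$ if no $q\leq p$ forces $\exists v\,\neg\psi$. For $1\leq m\leq n$, forcing a $\Sigma_m$ formula is a $\Sigma_m$ property. By (1) the relevant sets of conditions are in $A$, so the forcing theorem holds for $\Sigma_n$ and $\Pi_n$ formulas.

Let $A[g]\models\forall u\in\dot a^g\,\exists v\,\varphi$, with $\varphi\in\Pi_{n-1}$. Consider the conditions that force both $\dot u\in\dot a$ and $\forall v\,\neg\varphi(\dot u,v)$, for some $\dot u\in\dom(\dot a)$. They form a $\Pi_n$ set, which is in $A$ by (1) and is disjoint from $g$. So some $p\in g$ has no extension in it. Thus whenever $q\leq p$ forces $\dot u\in\dot a$, there are $r\leq q$ and $\tau$ with $r\Vdash\varphi(\dot u,\tau)$. Collect such names $\tau$ into a set $b\in A$. By density, $\{\tau^g:\tau\in b\}$ contains a witness for every $u\in\dot a^g$.
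\end{proof}

So $W[G]$ is $\Sigma_n$-admissible. In it, $|\HC|=\kappa=\omega_1$ and $\theta=\omega_2$. For each $z\in\R$, the inner model $L_\alpha[z]$ is $\Sigma_n$-admissible and has $\kappa$ as an inaccessible.

\section{Iterating minimal premice}

\subsection{Background}\label{sec:facts}

We follow \cite{MS,St} for premice and iteration trees. The initial segment of $N$ of height $\gamma$ is $N|\gamma$, and $N\|\gamma$ is its passive reduct. A \emph{normal} tree on a minimal premouse is an $n$-maximal one, and the models of a tree are wellfounded unless we say otherwise. For $\T$ of limit length, $M(\T)$ is its common part and $\delta(\T)$ is the height of $M(\T)$. In premice, Woodinness is understood to be witnessed by extenders on the sequence. For iterable premice this is no restriction \cite{SE}.

\begin{dfn}
The \emph{Q-structure} $\Q(N)$ of a passive premouse $N$ is the first $L_\gamma(N)$, if any, over which one can define a new bounded subset of $\OR^N$ or a counterexample to the Woodinness of $\OR^N$. A \emph{base} is a passive $1$-small premouse that is not its own Q-structure.

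A cofinal branch $b$ of a normal tree $\T$ on a base is \emph{guided} if $\Q(M(\T))\unlhd M^\T_b$. A normal tree is \emph{guided} if all branches it uses at limit stages are. It leads \emph{from $N$ to $N'$} if it is on $N$, and either $N'$ is its last model and is reached without a drop, or it has limit length and $M(\T)=N'$.
\end{dfn}

We quote the following results.
\begin{enumerate}
\item[(F1)] If $N$ is $1$-small and $\eta$ is Woodin in $N\|\gamma$, then $N|\gamma$ is passive. (Otherwise the top extender reflects a Woodin cardinal below its critical point.) So above $\eta$ the levels of $N$ are those of $L(N|\eta)$ for as long as $\eta$ remains Woodin. In particular, a base satisfies ZFC and has no Woodin cardinal.
\item[(F2)] A normal tree on a base has at most one guided cofinal branch, even among branches with illfounded models \cite{MaSt}, \cite[6.10--6.12]{St}.
\item[(F3)] Suppose $E$ is on the sequence of $N$, and $\eta$ is a limit cardinal of $N\|\lh(E)$ with $\crit(E)<\eta<\nu(E)$. By the initial segment condition, the trivial completion of $E\rest\eta$ has natural length $\eta$ and is on the sequence of $N\|\lh(E)$.
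\item[(F4)] (Woodin; \cite[7.14]{St}.) The $\omega$-generator extender algebra $\mathbb B^P$ of a minimal premouse $P$ is $\delta^P$-c.c.\ in $P$, and each real satisfying its axioms is $P$-generic. The tree that always applies the least extender inducing an axiom false of a given real is normal and does not drop. Provably in ZFC, if $P^-$ is countable then this tree cannot have length $\omega_1+1$.
\item[(F5)] (Schlutzenberg, Steel; \cite[1.1, 1.4]{Snorm}.) A countable, $n$-sound, $(n,\omega_1,\omega_1+1)^*$-iterable premouse has a strategy for stacks of normal trees with the following property. For each countable non-dropping stack of countable trees according to it, with a last model, there is one countable normal tree with the same last model and the same iteration map.
\item[(F6)] (\cite{BGM}, \cite[Chapter IV]{Bar}.) If $A$ is a countable admissible set and $a\in A$ is transitive, then every subset of $a$ that is $\Delta^1_1$ over $(a,\in)$ belongs to $A$.
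\end{enumerate}

\begin{lem}\label{abs}
A guided branch of $\T$ belongs to every countable admissible set that contains $\T$ and $\Q(M(\T))$.
\end{lem}

\begin{proof}
By (F2) it is the unique solution of a $\Sigma^1_1$ condition, so it is $\Delta^1_1$. Apply (F6).
\end{proof}

\subsection{Consequences of minimality}

\begin{lem}\label{shape}
A minimal premouse $N$ is $1$-small and has the form $L_\gamma(N^-)$. It has exactly one Woodin cardinal and exactly one inaccessible above it, and $\theta^N$ is its largest cardinal. It is determined by $N^-$.
\end{lem}

\begin{proof}
A failure of $1$-smallness, a second inaccessible above the Woodin cardinal, or a cardinal above $\theta^N$ would give an earlier level satisfying $\Th$. The rest follows from (F1).
\end{proof}

The next lemma is what allows us to do without fixed points.

\begin{lem}\label{minimal}
Let $N$ be minimal. Let $Y\prec_{\Sigma_1}N$ contain $N^-$, $\kappa^N$ and $\theta^N$, and suppose that $Y\cap\delta^N$ is transitive. Let $\pi\colon\bar N\to Y$ invert the transitive collapse. Suppose that $\bar N|\gamma$ is $\Sigma_n$-admissible for some $\gamma$ with $\pi^{-1}(\theta^N)<\gamma\leq\OR^{\bar N}$. Then $Y=N$ and $\gamma=\OR^N$.
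\end{lem}

\begin{proof}
Let $\bar\delta=Y\cap\delta^N$. Then $N\|\bar\delta\prec N^-$, so $\bar\delta$ is a cardinal of $N$ and $N|\bar\delta$ is passive. By condensation $\bar N|\gamma=L_\gamma(N|\bar\delta)$. This model satisfies $\Th$, with $\bar\delta$ as its Woodin cardinal. By (F1) it is an initial segment of $N$, so it equals $N$.

Hence $\pi\colon N\to N$. It is the identity on $\delta^N+1$, and by Lemma \ref{shape} it fixes $\kappa^N$ and $\theta^N$. A critical point of $\pi$ would be an inaccessible of $N$ above $\delta^N$ other than $\kappa^N$. So $\pi$ is the identity.
\end{proof}

\begin{lem}\label{pres}
Let $\T$ be a normal tree on an $n$-sound minimal premouse $P$, with last model $N$.
\begin{enumerate}
\item If the main branch does not drop in model, then $N$ is minimal. The iteration map $i$ is cofinal, $\Sigma_{n+1}$-elementary and continuous at $\delta^P$. Every element of $N$ is $i(f)(a)$ for some $\eta<\delta^P$, some $f\in P$ with domain $[\eta]^{<\omega}$, and some $a\in[i(\eta)]^{<\omega}$.
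\item Otherwise no initial segment of $N$ satisfies $\Th$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\T$. All its models are $1$-small. None has a proper initial segment satisfying $\Th$, since this is a $\Pi_1$ property.

(1) Suppose an extender $E$ with critical point $\lambda$ is applied to a minimal model $R$. By Lemma \ref{sep}(1) and Collection, $\rho_n^R>\kappa^R$, and all $r\Sigma_n$ functions with domain contained in $[\lambda]^{<\omega}$ belong to $R$. So the degree does not drop and the ultrapower is $\Ult_0(R,E)$.

Since $E$ is close to $R$ \cite[6.1.5]{MS}, each of its measures $E_a$ is $\Sigma_1$-definable over $R$, and so belongs to $R$. The largest cardinal of $R$ is regular and above $\lambda$, so the functions in $R$ from $[\lambda]^{|a|}$ into a given ordinal form a set in $R$. Therefore $\Ult_0(R,E_a)$ is the inner model $L_{\OR^R}(i_{E_a}(R^-))$ of $R$, and is $\Sigma_n$-admissible. Now Lemma \ref{cofinal} applies to the direct limit $\Ult_0(R,E)$ of these models. It also applies at limit stages of $\T$. The remaining assertions are the usual properties of internal ultrapowers.

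(2) Suppose $N\models\Th$; by (F1), $N$ is passive. Let $j\colon\bar N\to N$ be the branch map after the last drop in model or degree, and let $k$ be its degree. By induction $\bar N\not\models\Th$. We have $\rho_{k+1}^N\leq\crit(j)$, and $\crit(j)$ is not the largest cardinal of $N$. So there is a new $\Sigma_{k+1}$ subset of $\crit(j)$, and Lemma \ref{sep}(1) gives $k\geq n$. But then the $k$-embedding $j$ is $\Sigma_{n+1}$-elementary, and $\bar N\models\Th$ by Lemma \ref{cofinal}(2). This is a contradiction.
\end{proof}

We can therefore regard a tree on $P$ as a tree on the base $P^-$. This replaces each non-dropped model $R$ by $R^-$ and leaves the dropped models unchanged. No model of a tree on $P^-$ has an initial segment satisfying $\Th$.

\subsection{Recovering trees and maps}

\begin{dfn}
For a normal tree $\T$ and an ordinal $\eta$, let $\beta_\eta=\beta^\T_\eta$ be the least $\beta$ with $\eta<\nu(E^\T_\beta)$, or the last node of $\T$ if there is no such $\beta$. If $[0,\beta_\eta]_\T$ does not drop, put $e_\eta=e^\T_\eta=i^\T_{0\beta_\eta}$. An extender $E$ \emph{overlaps} $\eta$ if $\crit(E)\leq\eta<\nu(E)$.
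\end{dfn}

\begin{lem}\label{node}
Suppose that $\beta_\eta\leq\gamma$ and that $[0,\gamma]_\T$ does not drop.
\begin{enumerate}
\item If no extender used on $[0,\gamma]_\T$ overlaps $\eta$, then $\beta_\eta\leq_\T\gamma$ and $i_{\beta_\eta\gamma}$ is the identity on $\eta+1$.
\item If $\eta=i_{0\gamma}(\bar\eta)$, then the hypothesis of (1) holds. Hence $i_{0\gamma}$ and $e_\eta$ agree on all subsets of $\bar\eta$, and in particular on all ordinals $\leq\bar\eta$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) We may assume $\beta_\eta<\gamma$. Let $\xi\geq\beta_\eta$ be least with $\xi+1\leq_\T\gamma$, and let $\zeta$ be the $\T$-predecessor of $\xi+1$. The choice of $\xi$ gives $\zeta\leq\beta_\eta$. Since $\nu(E_\xi)>\eta$ and $E_\xi$ does not overlap $\eta$, we have $\eta<\crit(E_\xi)<\nu(E_\zeta)$. So $\zeta=\beta_\eta$, and all critical points on the branch from $\zeta$ onward exceed $\eta$.

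(2) If $E$ overlaps $\eta$, then $\eta$ is not in the range of its ultrapower map. Later maps along the branch are the identity on $\nu(E)$, so $\eta\notin\ran(i_{0\gamma})$.
\end{proof}

In particular, a non-dropping cofinal branch $b$ is the union of the $[0,\beta_\eta]_\T$, as $\eta$ ranges over any subset of $\ran(i_b)\cap\delta(\T)$ that is cofinal in $\delta(\T)$.

\begin{lem}\label{branch}
Let $\T$ be a normal tree of limit length on an $n$-sound minimal premouse $P$, and let $b$ be a cofinal wellfounded branch. Then $b$ is the only such branch, and exactly one of the following holds.
\begin{enumerate}
\item $\T$ is \emph{short}: $b$ is guided, as a branch of the tree on $P^-$.
\item $\T$ is \emph{maximal}: $M(\T)=R^-$ for a minimal $R$. In this case $b$ does not drop, $M_b^\T=R$, and $\T$ has no guided extension.
\end{enumerate}
\end{lem}

\begin{proof}
If $b$ does not drop and $i_b(\delta^P)=\delta(\T)$, take $R=M^\T_b$. Otherwise either $M_b^\T$ projects below $\delta(\T)$, or $\delta(\T)$ is a non-Woodin cardinal of $(M^\T_b)^-$; by (F1), $b$ is then guided. If $M(\T)=R^-$, then any Q-structure for $M(\T)$ extends $R$. It therefore cannot be an initial segment of a model of a tree on $P^-$. This proves the dichotomy. In case (1), uniqueness is (F2).

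In case (2), let $c$ be another cofinal wellfounded branch, and put $Y=\{a\in P:i_b(a)=i_c(a)\}$. Both maps are $\Sigma_{n+1}$-elementary from $P$ to $R$, so they preserve least witnesses to $\Pi_n$ formulas. Hence $Y\prec_{\Sigma_{n+1}}P$, and its collapse is $\Sigma_n$-admissible. By Lemma \ref{node}(2), $Y\cap\delta^P$ is transitive. Lemma \ref{minimal} gives $Y=P$. So $i_b=i_c$, and thus $b=c$.
\end{proof}

\begin{dfn}
An \emph{iterate} is the last model of a countable non-dropping stack of countable normal trees on $M$ according to $\Sigma$. For an iterate $P$, write $P\leq Q$ if $Q$ is the last model of a countable normal tree on $P$ whose main branch does not drop. Let $i_{PQ}$ be the iteration map.
\end{dfn}

Iterates are minimal. By Lemma \ref{branch}, all strategies for an iterate agree on non-dropping stacks, so we may apply (F5) to the tails of $\Sigma$. It follows that $\leq$ is transitive and that the maps $i_{PQ}$ commute. Moreover, the direct limit of an increasing $\omega$-sequence of iterates is an iterate above all of them, and the limit maps are the iteration maps.

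\begin{lem}\label{trees}
Let $P$ be an iterate.
\begin{enumerate}
\item Every countable guided tree on $P^-$ is according to $\Sigma$.
\item Let $Q$ be countable and minimal. Then $P\leq Q$ iff there is a guided tree from $P^-$ to $Q^-$. This tree $\T_{PQ}$ is unique, and it belongs to every countable admissible set containing $P^-$ and $Q^-$.
\item Let $A$ be as in Lemma \ref{sep} and countable. Suppose $\mu$ is inaccessible in $A$ and $\mu^+$ exists in $A$. If $\T\in V_\mu^A$ is a short guided tree on $P^-$, then its Q-structure and its branch are in $V_\mu^A$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows by induction from Lemma \ref{branch} and (F2).

For (2), a maximal stage of a normal tree must be its last, since the resulting model has no extenders above $\delta(\T)$. So $\T_{PQ}$ is the normal tree from $P$ to $Q$, with its last branch removed if that stage is maximal. The converse follows from (1) and Lemma \ref{branch}. Each extender of $\T_{PQ}$ is the least disagreement with $Q^-$, and the Q-structures used are initial segments of $Q^-$. By Lemma \ref{abs}, the tree is therefore obtained from $P^-$ and $Q^-$ by a $\Sigma_1$-recursion of bounded length.

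For (3), suppose the Q-structure had height at least $\mu$. By condensation it would have height at least $\OR^A$. The inner model $L_{\OR^A}(M(\T))$ would then satisfy $\Th$ and be an initial segment of the branch model, which is impossible. Now apply Lemma \ref{abs}.
\end{proof}

\section{The direct limit system}

\subsection{Short-tree-iterability}

The following notions are definable over $\HC$ without parameters.

\begin{dfn}
A base $N\in\HC$ is \emph{suitable} if it has no Q-structure of height $<\kappa$. For suitable $N,N'$, write $N\dashrightarrow N'$ if $\HC$ contains a guided tree from $N$ to $N'$. A suitable $N$ is \emph{good} if every real lies in $L_\kappa(N)[g]$ for some $g\in\HC$ that is set-generic over $L_\kappa(N)$.

A suitable $N$ is \emph{short-tree-iterable} if every guided tree $\T\in\HC$ on $N$ has the following properties.
\begin{enumerate}
\item If $\T$ has a last model, then all one-step normal extensions are wellfounded. If moreover the main branch does not drop, the last model is suitable.
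\item If $\T$ has limit length and $M(\T)$ has a Q-structure of height $<\kappa$, then $\HC$ contains a guided wellfounded branch of $\T$.
\end{enumerate}
\end{dfn}

\begin{lem}\label{compare}
Let $S\in\HC$ be a nonempty set of short-tree-iterable premice. There is a suitable $R$ such that $N\dashrightarrow R$ for all $N\in S$. Moreover, $R$ is definable from $S$ in every transitive model $Z\subseteq\HC$ of ZFC that has height $\kappa$ and contains $S$.
\end{lem}

\begin{proof}
Iterate the members of $S$ simultaneously by least disagreement, choosing guided branches. Stop if some current model $R$ is an initial segment of all the others. Stop also if, at a limit stage, the lined-up part $R$ has no Q-structure of height $<\kappa$. In all other cases short-tree-iterability lets us continue. By Lemma \ref{abs} the process takes place inside any $Z$ as above, for instance $L_\kappa[z]$ for a real $z$ coding $S$. The usual termination argument, run in $Z$, shows that it stops before $\kappa$.

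In the second case $R$ is suitable. In the first, the usual comparison argument shows that some tree reaches $R$ without a drop, so again $R$ is suitable. Consider any tree that has a last model $N'$. Then $R\unlhd N'$, so $N'=L_\gamma(R)$ for some $\gamma<\kappa$ by (F1). A drop on the main branch would make $N'$ project below $\OR^R$, contrary to the suitability of $R$. So $N'$ is suitable. It then has no Woodin cardinal, so $N'=R$. All remaining trees have common part $R$.
\end{proof}

\subsection{The system and its cone filter}

\begin{dfn}
Let $\I$ be the set of iterates $P$ with $P^-\in\HC$ and $\OR^P=\alpha$. Let $\F$ be the set of $P\in\I$ such that $P^-$ is good.
\end{dfn}

\begin{lem}\label{system}
\begin{enumerate}
\item Every iterate $P$ with $P^-\in\HC$ has height at most $\alpha$. If $P\in\I$, then $\kappa^P=\kappa$ and $\theta^P=\theta$.
\item If $P\in\I$, then $P^-$ is short-tree-iterable, and $P^-\dashrightarrow N$ iff $N=Q^-$ for some $Q\in\I$ with $P\leq Q$.
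\item Let $P\in\I$, and suppose $x\in P[g]$ for some $g\in\HC$ that is set-generic over $P|\kappa$. Then $W[G]=P[h]$ for some $\Col$-generic $h$ over $P$, and $P\in\F$.
\item Let $P$ be an iterate with $P^-\in\HC$, and let $x\leq_T y\in\R$. There is $Q\in\F$ such that $P\leq Q$ and $y$ is $\mathbb B^Q$-generic over $Q$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The inner model $L_\alpha(P^-)$ is $\Sigma_n$-admissible. In it $\kappa$ is inaccessible and $\theta$ is a cardinal. So if $\OR^P\geq\alpha$, then $P|\alpha\models\Th$, and Lemma \ref{shape} applies.

(2) Guided trees on $P^-$ follow $\Sigma$. If $P\leq Q$ and $Q^-\in\HC$, then $Q\in\I$ by (1), so $Q^-$ is suitable. This covers non-dropped models and the common parts of maximal trees. Short trees are covered by Lemma \ref{trees}(3), applied in a model $L_\alpha[z]$. The last assertion now follows from Lemma \ref{trees}(2).

(3) We have $P[g]=W[P^-,g]$. By Solovay's factor lemma \cite[Chapter 26]{Jech}, $W[G]$ is a $\Col$-extension of this model, and the collapse absorbs the forcing that adds $g$. Every real of $P[h]$ lies in a small extension of $P|\kappa$, so $P^-$ is good.

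(4) Let $z\in\R$ code $y$ and $P^-$. Form the tree of (F4) for $y$ according to $\Sigma$. By Lemma \ref{trees}(3), it is built inside $L_\kappa[z]$ for as long as its limit stages are short. A maximal stage ends the process, because all extenders of the resulting model lie in the common part. So the process ends by stage $\omega_1^{L_\kappa[z]}$, with an iterate $Q$ such that $Q^-\in\HC$ and $y$ is generic.

By Lemma \ref{sep}, $Q[y]$ is $\Sigma_n$-admissible, and hence so is its inner model $L_{\OR^Q}[x]$. There $\kappa^Q$ is inaccessible and has a successor. So $\OR^Q\geq\alpha$. By (1) and (3), $Q\in\F$.
\end{proof}

Thus $\I$ is nonempty and directed, and $\F$ is cofinal in it. Since $\I$ is countable, its direct limit $\Mi$ is an iterate, and $P\leq\Mi$ for all $P\in\I$. We write $i_{P\infty}$ and $\T_{P\infty}$ for the corresponding map and tree, and $\delta_\infty,\kappa_\infty,\theta_\infty$ for the three distinguished cardinals of $\Mi$.

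A statement holds for \emph{almost all} $P$ if it holds on a \emph{cone} $\{P\in\F:P_0\leq P\}$, where $P_0\in\I$. By Lemma \ref{system}(2), the set of $P^-$ for $P$ in a given cone is definable over $\HC$ from $P_0^-$. The filter generated by these sets needs no parameter.

\begin{lem}\label{filter}
Let $A\subseteq\HC$. Then $P^-\in A$ for almost all $P$ iff there is a short-tree-iterable $N$ such that $N_2\in A$ whenever $N\dashrightarrow N_1\dashrightarrow N_2$ and $N_2$ is good.
\end{lem}

\begin{proof}
If the cone above $P_0$ works, take $N=P_0^-$. Conversely, given $N$, compare it with $P^-$ for any $P\in\I$. This yields $R\in\I$ with $N\dashrightarrow R^-$, and the cone above $R$ works.
\end{proof}

\section{The direct limit as an ultraproduct}

\subsection{Ordinal definable sections}

\begin{dfn}
Let $\LL=L_\alpha(\HC)$, an admissible inner model of $W[G]$. An element of $\LL$ is \emph{OD} if it is definable over some $L_\gamma(\HC)$, $\gamma<\alpha$, from ordinals and $\HC$. Equivalently, its singleton is $\Sigma_1$-definable over $\LL$ from such parameters.

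For a function $f$ on $\HC$ we write $f(P)$ for $f(P^-)$. A \emph{section} is an OD function $f$ on $\HC$ such that $f(P)\in P$ for almost all $P$.
\end{dfn}

\begin{lem}\label{od}
\begin{enumerate}
\item The OD subsets of the levels $L_\gamma(\HC)$, $\gamma<\theta$, form an OD set with an OD wellorder.
\item Let $\varphi$ be $\Sigma_1$ with OD parameters. Suppose that for almost all $P$ there is a unique $y_P$ with $\LL\models\varphi(P^-,y_P)$. Then some OD function satisfies $f(P)=y_P$ for almost all $P$.
\item If an OD function has the value $y$ at almost all $P$, then $y$ is OD.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Given such a subset, work in $W[G]$ and take a level over which it is defined. Form an elementary submodel of size $\kappa$ that includes $L_\gamma(\HC)$ and contains the parameters. Collapsing it shows that the subset is definable from ordinals and $\HC$ over a level below $\theta$. Now order these subsets by their least definitions.

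(2) By Collection over a cone, one level of $\LL$ contains the witnesses for all $P$ in that cone. Evaluate $\varphi$ in this level, and use the value $0$ where it does not define a unique set.

(3) This follows from Lemma \ref{filter}.
\end{proof}

\begin{lem}\label{homog}
Let $Y$ be either $\HC$ or $L_\theta[x,G]$. For each formula $\varphi$ there is a $\Sigma_1$ formula $\varphi'$ such that for all $P\in\F$, $\gamma<\alpha$ and $a\in P$,
\[
a\in L_\gamma(Y)\ \wedge\ L_\gamma(Y)\models\varphi(a,\HC)\iff P\models\varphi'(a,\gamma,P|\theta).
\]
In particular, each OD set of ordinals belongs to every $P\in\F$.
\end{lem}

\begin{proof}
Write $W[G]=P[h]$. Then $\HC=(P|\kappa)[h]$ and $L_\theta[x,G]=(P|\theta)[h]$. So $L_\gamma(Y)$ and $\HC$ have canonical names, computed uniformly from $P|\theta$ and $\gamma$, which are invariant under automorphisms of $\Col$. Let $\varphi'$ say that the left side is forced, and use homogeneity. The last assertion follows by $\Delta_1$-Separation in $P$.
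\end{proof}

\begin{lem}\label{thread}
If $f$ is a section, then $i_{PQ}(f(P))=f(Q)$ for all $P\leq Q$ in some cone.
\end{lem}

\begin{proof}
Let $\xi<\alpha$. For $P\leq Q$ in $\F$ we have $i_{P\infty}(\xi)=i_{Q\infty}(i_{PQ}(\xi))\geq i_{Q\infty}(\xi)$, with equality only if $i_{PQ}(\xi)=\xi$. So all maps fix $\xi$ in the cone above any $P$ that minimizes $i_{P\infty}(\xi)$.

Take a cone on which $f(P)\in P$ and whose maps fix the level and the ordinals that define $f$. By Lemma \ref{homog}, ``$f(P)=a$'' is expressed in $P$ by one $\Sigma_1$ formula about $a$, $P^-$, $P|\theta$ and these ordinals. Apply $i_{PQ}$.
\end{proof}

\begin{dfn}
For a section $f$, let $[f]$ be the value of $i_{P\infty}(f(P))$ for almost all $P$. If the constant function with value $a$ is a section, let $a^*$ be its value in this sense.
\end{dfn}

The maps $i_{P\infty}$ are $\Sigma_{n+1}$-elementary, so we have \L o\'s's theorem: for $\varphi\in\Sigma_{n+1}\cup\Pi_{n+1}$,
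\[
\Mi\models\varphi([f_1],\dots,[f_k])\iff P\models\varphi(f_1(P),\dots,f_k(P))\text{ for almost all }P.
\]

\subsection{The ultraproduct is the whole limit}

\begin{theorem}\label{ultra}
Every element of $\Mi$ is $[f]$ for some section $f$. Moreover, $\OR^{\Mi}=\alpha$ and $\delta_\infty\leq\theta$, and both $\Mi^-$ and $*\rest\theta$ are OD.
\end{theorem}

\begin{proof}
Let $X=\{[f]:f\text{ is a section}\}$. It contains $\Mi^-=[P\mapsto P^-]$, $\kappa_\infty=\kappa^*$ and $\theta_\infty=\theta^*$. By Lemma \ref{od}(2), the $P$-least witnesses to a $\Sigma_0$ formula about sections again form a section. So $X\prec_{\Sigma_1}\Mi$.

\begin{claim}
If $\eta\in X\cap\delta_\infty$, then $\eta<\theta$ and $\eta\subseteq X$.
\end{claim}

\begin{proof}
Let $\eta=[f]$, and let $P$ be in a cone as in Lemma \ref{thread}. For $Q\leq R$ in the cone above $P$, Lemma \ref{node} gives
\[
i_{QR}\rest f(Q)=e^{\T_{QR}}_{f(R)}\rest f(Q).
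\]
So the directed system of the ordinals $f(Q)$ and these maps is definable over $(\HC,f)$ from $P^-$, uniformly in $P$. Its direct limit is $\eta$. Since $\LL$ is admissible, it contains the transitive collapse of the limit together with the limit maps. Thus $\eta$ is a surjective image of $\HC$ in $W[G]$, and $\eta<\theta$.

Also $i_{P\infty}\rest f(P)$ is uniformly $\Sigma_1$-definable in $\LL$ from $P^-$ and $f$. Given $\zeta<\eta$, Lemma \ref{od}(2) therefore yields a section $g$ with $g(P)=i_{P\infty}^{-1}(\zeta)$ for almost all $P$. Then $[g]=\zeta$.
\end{proof}

Let $\bar M$ be the transitive collapse of $X$, and let $\bar M^-$ and $\bar\theta$ be the images of $\Mi^-$ and $\theta_\infty$. Let $\Phi$ be the set of sections $f$ that are subsets of a level of $\LL$ below $\theta$ and satisfy $f(P)\in P|\theta$ for almost all $P$.

\begin{claim}
The set $\bar M|\bar\theta$, and the map taking $f\in\Phi$ to the collapse of $[f]$, are OD elements of $\LL$.
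\end{claim}

\begin{proof}
Suppose $f$ is a section with $f(P)\in P|\theta$ on a cone. Since $\theta$ is regular and $|\HC|<\theta$ in $W[G]$, there is $\gamma<\theta$ such that $f(P)\in P|\gamma$ on that cone. Resetting $f(N)$ to $0$ whenever $f(N)\notin L_\gamma(N)$ gives a member of $\Phi$. So $\Phi$ represents exactly the elements of $X\cap(\Mi|\theta_\infty)$.

By Lemmas \ref{filter} and \ref{od}(1), $\Phi$ is OD, and so are the relations $[f]=[g]$ and $[f]\in[g]$ on it. The latter is wellfounded, so $\LL$ contains its collapse.
\end{proof}

In particular $\bar\theta<\alpha$, and $\bar M^-$ is OD. On the other hand, $\xi\mapsto\xi^*$ embeds $\alpha$ into the ordinals of $X$, so $\OR^{\bar M}\geq\alpha$. Now $\bar M|\alpha=L_\alpha(\bar M^-)$ is an inner model of $W[G]$, and hence is $\Sigma_n$-admissible. Lemma \ref{minimal} gives $X=\Mi$ and $\OR^{\Mi}=\alpha$. The collapse is therefore the identity, and the remaining assertions follow from the two claims.
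\end{proof}

\begin{lem}\label{delta}
$\delta_\infty=\theta$.
\end{lem}

\begin{proof}
Let $\kappa\leq\xi<\theta$. For a real $y=y_0\oplus y_1$ put $p(y)=s(\tau)$, where $s$ is the least surjection from $\kappa$ onto $\xi$ in $L_\theta[y_0]$, and $\tau$ is the ordinal coded by $y_1$. Put $p(y)=0$ if either does not exist. Then $p$ is OD, and each $\zeta<\xi$ is $p(y)$ for some $y\geq_T x$.

Let $Y_P$ be the set of values $p(y)$ for reals $y$ that are $\mathbb B^P$-generic over $P$. Such a value is computed uniformly in $P[y]$, so the chain condition gives $\otp(Y_P)<\delta^P$. For $\zeta<\xi$ let $f_\zeta$ be the section $P\mapsto\otp(Y_P\cap\zeta)$. By Lemma \ref{system}(4), $\zeta\in Y_P$ for cofinally many $P$. Hence $[f_\zeta]<[f_{\zeta'}]<\delta_\infty$ whenever $\zeta<\zeta'<\xi$. So $\xi\leq\delta_\infty$.
\end{proof}

\section{The $*$-map and the strategy of $\Mi$}

\subsection{The $*$-map is an iteration map}

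Since $\Mi^-$ is OD, every element of $\Mi=L_\alpha(\Mi^-)$ is OD and belongs to each $P\in\F$. So $*$ is defined on $\Mi$. Put
\[
\Mii=L_\alpha\bigl((\Mi^-)^*\bigr).
\]
By \L o\'s's theorem, $*\colon\Mi\to\Mii$ is $\Sigma_0$-elementary. It is cofinal because $\xi^*\geq\xi$. The inner model $\Mii$ of $\Mi$ is $\Sigma_n$-admissible, so by Lemma \ref{cofinal} it is minimal. Its Woodin cardinal is $\theta^*=\theta_\infty$. Every section with values below $\theta$ is bounded below $\theta$ on a cone, so $*$ maps $\theta$ cofinally into $\theta_\infty$.

\begin{lem}\label{star}
There is a maximal guided tree $\T^*\in\Mi$ from $\Mi^-$ to $(\Mii)^-$. Its branch $c$ according to $\Sigma$ is OD, and the iteration map $i_c$ equals $*$.
\end{lem}

\begin{proof}
For $P\in\F$ we have $\T_{P\infty}\in P$ by Lemma \ref{trees}(2). This tree has limit length, since otherwise $W[G]$ would contain the cofinal map $i_{P\infty}\rest\delta^P$ into $\theta$. By Lemma \ref{od}(2) we may form $\T^*=[P\mapsto\T_{P\infty}]$. By \L o\'s's theorem it is a guided tree of limit length from $\Mi^-$ to $(\Mii)^-$. So it follows $\Sigma$ and is maximal.

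Let $\eta<\eta'<\theta$, and let $a=[f]$ be a subset of $\eta$. For almost all $P$, both $\eta$ and $\eta'$ are in $\ran(i_{P\infty})$. By Lemma \ref{node}, the following then hold in $\T_{P\infty}$: the node $\beta_\eta$ lies on the non-dropping branch to $\beta_{\eta'}$, the map between these nodes is the identity on $\eta+1$, and $e_\eta(f(P))=a$. By \L o\'s's theorem, the first two statements hold in $\T^*$ for $\eta^*$ and $\eta'^*$, and
\begin{equation}\label{local}
e^{\T^*}_{\eta^*}(a)=a^*.
\end{equation}
Hence $c=\bigcup_{\eta<\theta}[0,\beta_{\eta^*}]_{\T^*}$ is a cofinal non-dropping branch, and $i_c$ agrees with $*$ on bounded subsets of $\theta$. The branch $c$ is OD because $\T^*$ and $*\rest\theta$ are.

Regard $\T^*$ as a tree on $\Mi$. Using the representation in Lemma \ref{pres}(1), define
\[
\pi\colon M_c^{\T^*}\to\Mii,\qquad \pi(i_c(f)(u))=f^*(u).
\]
The agreement of $i_c$ and $*$ makes $\pi$ well defined and $\Sigma_0$-elementary. It is the identity on $\theta_\infty$, and $\pi\circ i_c=*$. So $M^{\T^*}_c$ is wellfounded, and $c$ is the branch chosen by $\Sigma$. Finally, $\pi$ is cofinal and its domain is $\Sigma_n$-admissible. Lemma \ref{minimal}, applied to $\ran(\pi)$, shows that $\pi$ is the identity.
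\end{proof}

\begin{dfn}
Let $K=L_\alpha(\Mi^-,c)$.
\end{dfn}

\begin{lem}\label{K}
\begin{enumerate}
\item $K$ is $\Sigma_n$-admissible, and all its elements are OD.
\item Every OD set of ordinals is in $K$.
\item $V_\theta^K$ is the universe of $\Mi^-$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) $K$ is an inner model of $W[G]$ constructed from an OD set of ordinals.

(2) From $\T^*$ and $c$, the model $K$ computes $*\rest\Mi^-$. As $\theta_\infty$ is regular in $\Mi$, the map $*\rest(\Mi|\theta_\infty)$ is the ultrapower map of $\Mi|\theta_\infty$ by the extender derived from $*\rest\Mi^-$. So it is in $K$ too. For $0<\gamma<\alpha$ choose a surjection $s\colon\theta_\infty\to\gamma$ in $\Mi$. Since $s(\zeta)^*=s^*(\zeta^*)$ and $s^*\in\Mi$, we get $*\rest\gamma\in K$.

If $A\subseteq\gamma$ is OD, then $A^*\in\Mi$ is defined by Lemma \ref{homog}, and
\begin{equation}\label{pull}
A=\{\xi<\gamma:\xi^*\in A^*\}.
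\end{equation}
So $A\in K$.

(3) For $\gamma<\theta$ we have $*\rest\gamma\in\Mi$ by \eqref{local}. So by (1) and \eqref{pull}, every bounded subset of $\theta$ in $K$ is in $\Mi$. The assertion follows by induction on rank.
\end{proof}

\subsection{The fragment $\Sigma_0$}

We have described $K$ by adding a single branch to $\Mi$. We now check that adding $\Sigma_0$ gives the same model.

For an iterate $P$, let $\I^P$ be the set of $R\geq P$ with $R^-\in P|\kappa^P$. By Lemma \ref{trees}, the corresponding $R^-$ are exactly the premice in $P|\kappa^P$ that are reached from $P^-$ by a guided tree there and have no Q-structure there. So they form a set that is uniformly definable over $P|\kappa^P$.

\begin{lem}\label{dense}
If $P\in\F$, then $\I^P$ is cofinal in $\I$.
\end{lem}

\begin{proof}
Let $P\leq Q\in\I$, and write $W[G]=P[h]$. Choose $\lambda<\kappa$ with $Q^-\in Z=(P|\kappa)[h\rest\lambda]$. The set
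\[
S=\{R^-\in Z:P\leq R\text{ and }\delta^R\leq\delta^Q\}
\]
is an element of $Z$. As above, it is definable in $Z$ from $P^-$ and the ordinal $\delta^Q$. So is the result of comparing its members as in Lemma \ref{compare}. By homogeneity this result is in $P|\kappa$. It therefore comes from a member of $\I^P$ above $Q$.
\end{proof}

\begin{lem}\label{fragment}
$K=\Mi[\Sigma_0]$.
\end{lem}

\begin{proof}
Fix $\eta<\theta$. By Lemmas \ref{dense} and \ref{node}, the following hold for almost all $P$, and are expressible in $P$ in terms of guided trees. The system $\I^P$ is directed. Each $R\in\I^P$ has a guided tree $\T_{R\infty}$ to $\Mi^-$. Each $\zeta<\eta$ is in the range of $e_\eta^{\T_{R\infty}}$ for some such $R$.

By \L o\'s's theorem, $\I^*=\I^{\Mi}$ is directed, and $R\leq\Mii$ for all $R\in\I^*$. Moreover, each $\zeta<\eta^*$ is in the range of $e_{\eta^*}^{\T_{R\Mii}}$ for some $R\in\I^*$. By Lemma \ref{star},
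\begin{equation}\label{comm}
\eta^*=i_{R\Mii}(i_{\Mi R}(\eta)).
\end{equation}
So Lemma \ref{node} shows that such a $\zeta$ is in $\ran(i_{R\Mii})$. As $\eta$ was arbitrary, $(\Mii)^-$ is the direct limit of the $R^-$ for $R\in\I^*$.

Next we show $\Sigma_0\in K$. Its domain is definable over $\Mi|\kappa_\infty$, and so are the branches of the short trees in it. Every other stack in the domain ends with a maximal tree $\T_{RR'}$, where $R,R'\in\I^*$. The branch of this tree is determined by the set $i_{\Mi R'}[\theta]$, which is contained in $\ran(i_{RR'})$ and is cofinal in $\delta^{R'}$. By \eqref{comm} and Lemma \ref{node},
\[
i_{\Mi R'}(\eta)=\bigl(e_{\eta^*}^{\T_{R'\Mii}}\bigr)^{-1}(\eta^*).
\]
Since $*\rest\theta\in K$, this computes the branch in $K$, uniformly in the stack. So $\Sigma_0\in K$.

Conversely, $\Mi[\Sigma_0]$ is now an inner model of $K$, and so is admissible. It contains the system of the $R^-$, for $R\in\I^*$, with all iteration maps. Hence it contains the limit map $*\rest\Mi^-$, and therefore $c$.
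\end{proof}

\begin{rem}
The system of \cite{KS} consists of those $P\in\F$ with $P^-\in L_\kappa[x]$ over which $x$ is generic for the extender algebra. Lemma \ref{dense}, followed by a genericity iteration in $L_\kappa[x]$, shows that it is cofinal in $\F$. So the two direct limits coincide.
\end{rem}

\section{$\delta_\infty$ is Woodin in $\Mi[\Sigma_0]$}\label{sec:woodin}

\begin{lem}\label{woodin}
$\theta$ is Woodin in $K$.
\end{lem}

\begin{proof}
The cardinal $\theta$ is regular in $K$, and $V_\theta^K$ is the universe of $\Mi^-$. Let $A\subseteq\theta$ be in $K$. Say that $\lambda$ is \emph{$A$-strong to $\eta$} if there is a total extender $F$ on the sequence of $\Mi$ such that
\[
\crit(F)=\lambda,\qquad \eta\leq\nu(F),\qquad i_F(A\cap\lambda)\cap\eta=A\cap\eta.
\]
It suffices to find $\lambda$ that is $A$-strong to every $\eta<\theta$. Suppose there is none. Taking closure points of cofinality $\omega$ in $K$, we obtain a cofinal set $C\subseteq\theta$ of singular cardinals of $\Mi$ such that, for $\eta\in C$, no $\lambda<\eta$ is $A$-strong to $\eta$.

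Fix a cone. For each $\eta\in C$ the pair $(\eta,A\cap\eta)$ belongs to $\Mi$, so it is in $\ran(i_{P\infty})$ for some $P$ in the cone. By Lemma \ref{node}, there is thus a triple $(P^-,\bar\eta,\bar a)\in\HC$ with
\[
e_\eta^{\T_{P\infty}}(\bar\eta,\bar a)=(\eta,A\cap\eta).
\]
This relation between ordinals and triples is in $W[G]$, where $|\HC|<\theta=|C|$. So one triple serves for two ordinals $\eta<\eta'$ in $C$.

Work in $\T=\T_{P\infty}$ for this triple. Some extender $E=E^\T_\xi$ used on $[0,\beta_{\eta'}]_\T$ overlaps $\eta$. Otherwise Lemma \ref{node}(1) would give $\eta'=e_{\eta'}(\bar\eta)=i_{\beta_\eta\beta_{\eta'}}(\eta)=\eta$.

Let $\lambda=\crit(E)$. We have $M^\T_\xi\|\lh(E)=\Mi|\lh(E)$, and $\lh(E)$ is a cardinal of $\Mi$. So $\lambda$ is inaccessible in $\Mi$, and hence $\lambda<\eta$. Let $a$ be the image of $\bar a$ in the model to which $E$ is applied. The later critical points on the branch exceed $\eta$, so
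\[
i_E(a)\cap\eta=e_{\eta'}(\bar a)\cap\eta=A\cap\eta.
\]
In particular $a\cap\lambda=A\cap\lambda$, and therefore $i_E(A\cap\lambda)\cap\eta=A\cap\eta$. By (F3), the trivial completion of $E\rest\eta$ is on the sequence of $\Mi$. It witnesses that $\lambda$ is $A$-strong to $\eta$, contradicting $\eta\in C$.
\end{proof}

\section{$\Mi[\Sigma_0]$ is a ground}

We use Vop\v{e}nka's argument \cite[Theorem 15.46]{Jech}. The only additional point is that his algebra is a set in $K$.

\begin{lem}\label{ground}
$K$ is a forcing ground of $W$ and of $W[G]$.
\end{lem}

\begin{proof}
By Lemma \ref{od}(1) there is an OD enumeration $\langle B_\xi:\xi<\lambda\rangle$ of the nonempty OD sets of reals. Let $\mathbb P$ be $\lambda$, ordered by $\xi\leq\zeta$ iff $B_\xi\subseteq B_\zeta$. Then $\mathbb P\in K$ by Lemma \ref{K}(2).

The filter $g=\{\xi:x\in B_\xi\}$ is $K$-generic. Indeed, if $D\in K$ is dense, then $\R\setminus\bigcup_{\xi\in D}B_\xi$ is OD, so it must be empty. The sequence of indices of the sets $\{y\in\R:m\in y\}$, for $m<\omega$, is in $K$. So $x\in K[g]$ and $W\subseteq K[g]$.

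Conversely, $\Mi^-$, $c$ and $g$ are coded by sets of ordinals that are definable over a level of $\LL$ from $x$, $\HC$ and ordinals. They belong to $W$ by homogeneity of the collapse. Hence $K[g]=W$, and $W[G]=K[g\times G]$ is an extension by $\mathbb P\times\Col$.
\end{proof}

\section{$\Sigma_n$-HOD}

It remains to compare our local notion of ordinal definability with the one in the theorem.

\begin{lem}\label{sigman}
Every $\Sigma_n$-OD set of ordinals is OD.
\end{lem}

\begin{proof}
Let $A\in W[G]$ be a set of ordinals defined by a $\Sigma_n$ formula $\varphi(\xi,s,\R)$, where $s$ is a finite sequence of ordinals. Put $Y=L_\theta[x,G]$, so that $W[G]=L_\alpha(Y)$. By $\Sigma_n$-Collection, there is $\gamma<\alpha$ such that $L_\gamma(Y)$ is $\Sigma_{n-1}$-elementary in $W[G]$, contains the parameters, and contains witnesses for all $\xi\in A$. Then $\varphi$ defines $A$ over $L_\gamma(Y)$.

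Apply Lemma \ref{homog} to $\varphi$ and to $\neg\varphi$. It shows that, for every $P\in\F$, the singleton $\{A\}$ is $\Sigma_1$-definable in $\LL$ from $P^-$ and ordinals, by a definition that does not depend on $P$. By Lemma \ref{od}(2) and (3), $A$ is OD.
\end{proof}

\begin{lem}\label{hod}
$\Sigma_n\text{-}\HOD_{\{\R\}}=K$.
\end{lem}

\begin{proof}
We have $\HC=\bigcup_{z\in\R}L_\kappa[z]$. So the singleton of each OD set is $\Sigma_1$-definable over $W[G]$ from ordinals and $\R$. Since $K$ is transitive and its elements are OD, $K\subseteq\Sigma_n\text{-}\HOD_{\{\R\}}$.

For the converse we use $\in$-induction. Let $y\subseteq K$ be $\Sigma_n$-OD. By Collection in $W[G]$, $y$ is contained in a level of $K$. Let $s\in K$ be a bijection from an ordinal onto this level. Then $s^{-1}[y]$ is a $\Sigma_n$-OD set of ordinals. It is in $K$ by Lemmas \ref{sigman} and \ref{K}(2), so $y\in K$.
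\end{proof}

\begin{proof}[\normalfont\scshape Proof of Theorem \ref{main}]
The height and the Woodin cardinal of $\Mi$ are given by Theorem \ref{ultra} and Lemma \ref{delta}. Clause (1) follows from Lemmas \ref{fragment} and \ref{hod}. Clause (2) then follows from Lemmas \ref{K}(1) and \ref{woodin}, and clause (3) from Lemma \ref{ground}.
\end{proof}

\end{document}
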